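\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\pf}{\mathrm{pf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Nm}{Nm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

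\title[Riemannian foliations on homotopy homogeneous spaces]{Riemannian Foliations On Homotopy Homogeneous Spaces Of Positive Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many compact simple Lie groups $G$, including every $SU(n)$, and for all connected subgroups $H$ of maximal rank, we determine up to rational homotopy the possible Riemannian foliations of manifolds homotopy equivalent to $G/H$.
\end{abstract}
\maketitle

\section{Introduction}

Riemannian foliations of simply connected compact rank one symmetric spaces are now understood, and the main restrictions on them are topological. Spheres were treated in \cite{GG88}, \cite{Wil01} and \cite{LW16}, and the projective spaces by Radeschi, Scoffone and Wiemeler:

\begin{thm}[\cite{RSW26}]
Let $M$ be a closed Riemannian manifold with the homotopy type of $\CP^n$, $\HP^n$ or $\OP^2$. If $M$ carries a non-trivial Riemannian foliation, then $M\simeq\CP^{2m+1}$, and the leaves are the fibres of a pullback of the twistor bundle $\CP^{2m+1}\to\HP^m$ by a homotopy equivalence.
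\end{thm}

Projective spaces are among the simplest homogeneous spaces $G/H$ of positive Euler characteristic. In general such a space has many Riemannian foliations, one for each connected intermediate subgroup $H\subset K\subset G$, and the question is whether there are others. For fibre bundles this question goes back at least to Halperin \cite{Hal78} and Schultz \cite{Sch81}, who excluded fibrations of particular spaces. The method of \cite{RSW26}, which lifts the foliation to a sphere, is not available in general.

We answer the question rationally, for every $H$ and all but finitely many simple $G$. Let $T\subset H$ be a maximal torus of $G$, and let $W_H\subset W$ be the Weyl groups, so that $H^*(G/H;\Q)=H^*(G/T;\Q)^{W_H}$. For $G=SU(n)$, $SO(2n+1)$, $Sp(n)$, $SO(2n)$ let $x_1,\dots,x_n\in H^2(G/T;\Q)$ be the usual coordinates of $T$.

\begin{mainthm}\label{MT:foliations}
Let $G$ be $SU(n)$ with $n\geq 2$, or any compact simple Lie group of rank at least $100$, and let $H$ be a closed connected subgroup of maximal rank. Let $M$ be a closed simply connected Riemannian manifold with $H^*(M;\Q)\cong H^*(G/H;\Q)$ as graded rings. Then every Riemannian foliation of $M$ is given by the fibres of a Riemannian submersion $\pi:M\to B$. The map $\pi^*$ is injective, and its image is one of the following subrings of $H^*(G/T;\Q)$:
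\begin{enumerate}
\item The ring of invariants of a reflection subgroup $W'$, with $W_H\subset W'\subset W$.
\item The ring generated by $x_1^d$, where either $G=SU(n)$ and $d\mid n$, or $G$ is $SO(2n+1)$ or $Sp(n)$ and $d\mid 2n$.
\item The ring generated by $\sum_i\prod_{j\neq i}x_j$, where $G=SO(2n)$.
\item The ring generated by $x_1^{n-1}+x_2\cdots x_n$, where $G=SO(2n)$ and $n$ is even.
\end{enumerate}
Here $G$ is taken up to covering, and the $x_i$ up to order and, if $G\neq SU(n)$, up to sign.
\end{mainthm}

For $SU(n)$ and $SO(2n)$ every reflection subgroup is the Weyl group of a connected subgroup, and we obtain:

\begin{cor*}
In Theorem \ref{MT:foliations}, let $G$ be $SU(n)$ or $SO(2n)$. Unless $H^*(B;\Q)$ is generated by one element, $\pi$ is rationally equivalent to a homogeneous fibration $G/H\to G/K$. There is no exception at all if $G/H$ is a flag manifold $U(n)/(U(n_1)\times\dots\times U(n_s))$ with all $n_i\geq2$.
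\end{cor*}

None of the four families can be omitted. The twistor bundles $\CP^{2m+1}\to\HP^m$ and $SO(2n)/U(n)\to\Sph^{2n-2}$ belong to (2) and (3). Let $\xi$ be a complex vector bundle over $\Sph^{2d}$ with $c_d(\xi)\neq0$. If $\xi$ has rank $d$, then $\mathbb P(\xi)$ is a rational $\CP^{2d-1}$ and $\mathbb P(\xi)\to\Sph^{2d}$ belongs to (2). If $\xi$ has even rank $n=d+1$, then $\mathbb P(\xi)$ has the rational cohomology of the quadric $SO(2n)/(SO(2)\times SO(2n-2))$, and the bundle belongs to (4).

We do not decide which members of the list occur on manifolds with the \emph{integral} homotopy type of $G/H$. The exceptional groups, and the orthogonal and symplectic groups of small rank, are also left open. The number $100$ is not optimized.

Theorem \ref{MT:foliations} is deduced from an algebraic statement. Call a graded subalgebra $C$ of $A=H^*(G/T;\C)$ \emph{admissible} if it is defined over $\R$ and $A$ is a free $C$-module.

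\begin{mainthm}\label{MT:algebra}
For $G$ as in Theorem \ref{MT:foliations}, every admissible subalgebra of $A$ is the ring of invariants of a reflection subgroup of $W$, or is generated by one of the elements in (2), (3), (4).
\end{mainthm}

This is a Galois correspondence for the non-reduced ring $A$. To prove it we deform $A$ to a reduced ring of dimension two on which $W$ acts. The obstruction to deforming $C$ along with it is a single class $a\in A/C$ of low degree. The vector fields $\sum u_i^{j+1}\partial/\partial u_i$, with $u_i=x_i$ or $x_i^2$, act on $A$ and impose differential equations on $a$. These equations are linear, quadratic or cubic, depending on the number of relations of $C$. The use of these vector fields as rational Steenrod operations is due to Wood \cite{Woo97}. The averaging operator $E$ below is an algebraic analogue of the one in \cite{LR18}.

\section{From foliations to subalgebras}

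\begin{prop}\label{P:simple}
Let $M$ be closed and simply connected, with $\chi(M)\neq0$. Every Riemannian foliation $\F$ of $M$ is given by the fibres of a Riemannian submersion onto a closed simply connected manifold $B$. If $H^*(M;\Q)\cong H^*(G/H;\Q)$, then $H^*(M;\Q)$ is a free module over $H^*(B;\Q)$.
\end{prop}

\begin{proof}
Under these assumptions all leaves are compact \cite[Theorem 9.1]{CT19}, so $B=M/\F$ is a compact orbifold. Let $L$ be the generic leaf. Haefliger's construction (\cite{Hae84}, see \cite[Section 2.1]{LW16}) gives a fibre bundle $L\to\hat M\to\hat B$, where $\hat M\simeq M$ and $\hat B$ is the classifying space of $B$. Thus $\hat B$ is simply connected. Its rational cohomology is finite dimensional, so $\chi(L)$ divides $\chi(M)$ and is non-zero.

The holonomy group $\Gamma$ of a leaf acts freely on $L$, and this action is the monodromy of the bundle along $B\Gamma\subset\hat B$. Hence each element of $\Gamma$ is homotopic to the identity, and has Lefschetz number $\chi(L)\neq0$. So $\Gamma$ is trivial, which proves the first claim.

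The ring $H^*(G/H;\Q)$ is a complete intersection, so the minimal model of $M$ is finitely generated. By \cite{Hal78}, a fibration with such a total space, whose fibre has finite dimensional cohomology, has fibre and base with finitely generated minimal models. Since $\chi(L)$ and $\chi(B)$ are non-zero, $L$ and $B$ have no odd rational cohomology \cite{Hal77}. The Serre spectral sequence collapses, and the Leray--Hirsch theorem applies.
\end{proof}

Since $A$ is free over $A^{W_H}$, the subalgebra $\pi^*H^*(B;\C)$ is admissible. Moreover $A$ is the regular representation of $W$, so $A^{W'}\subset A^{W_H}$ implies $W_H\subset W'$. Therefore Theorem \ref{MT:algebra} implies Theorem \ref{MT:foliations}.

For the Corollary, note that $M$ is formal, and that the minimal model of $B$ is the Koszul complex of its relations. A map from this model to $(H^*(M;\Q),0)$ kills the odd generators, so it is determined by $\pi^*$. Finally, for $G=SU(n)$ and $0<d<n$, the class $x_1^d$ is $W_H$-invariant only if $W_H$ fixes $x_1$.

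The rest of the paper is the proof of Theorem \ref{MT:algebra}.

\section{Admissible subalgebras}\label{S:admissible}

\subsection{Notation}
We speak of type $\tA$ for $SU(n)$, type $\tB$ for $SO(2n+1)$ and $Sp(n)$, and type $\tD$ for $SO(2n)$. The group $SU(2)$ is trivial to handle, so $n\geq3$ in type $\tA$, and $n\geq100$ otherwise. Let $S=\C[x_1,\dots,x_n]$. Put $u_i=x_i$ in type $\tA$ and $u_i=x_i^2$ otherwise. \emph{We grade $S$ by $\deg u_i=1$}, so half-integral degrees occur in types $\tB$ and $\tD$. A superscript $+$ denotes the part of positive degree. Let $p_j=\sum_iu_i^j$ and $\pf=x_1\cdots x_n$. Then $A=S/I$, where
\begin{align*}
I&=(p_1,\dots,p_h),&h&=n&&\text{in types $\tA$ and $\tB$},\\
I&=(p_1,\dots,p_h,\pf),&h&=n-1&&\text{in type $\tD$}.
\end{align*}

\begin{lem}\label{L:domain}
Let $S_{(m)}=S/(p_1,\dots,p_m)$. At a non-zero point of $\Spec S_{(m)}$ the $u_i$ take more than $m$ distinct non-zero values, and the point is smooth. The ring $S_{(m)}$ is reduced if $m\leq n-1$, and is a normal domain if $m\leq n-2$. Any $n-m$ of the $x_i$ are algebraically independent in it.
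\end{lem}

\begin{proof}
The first sentence follows from the Vandermonde determinant. The second follows from Serre's criteria, since $S_{(m)}$ is a graded complete intersection. For the third, $n-m$ of the $x_i$ together with $p_1,\dots,p_m$ form a regular sequence.
\end{proof}

In types $\tB$ and $\tD$ the ring $A$ therefore agrees with the domain $S_{(10)}$ in degrees $\leq10$.

\subsection{Generators and relations}
Fix an admissible $C\subset A$. Choose minimal homogeneous generators $y_1,\dots,y_k$ of $C$, and homogeneous lifts to $S$, denoted by the same letters. If a flat local extension of a local ring is a complete intersection, then so are the ring and the closed fibre \cite{Avr75}. Hence $A/C^+A$ is a complete intersection, and $C$ has exactly $k$ relations $g_1,\dots,g_k$, none of which has a linear term. We regard the $g_s=g_s(y)$ as elements of $I$.

\begin{lem}\label{L:relations}
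The $g_s$ are part of a minimal system of generators of $I$, and $\deg y_l\leq h/2$ for all $l$.
\end{lem}

\begin{proof}
Let $\mathfrak J$ be the kernel of $S[Y_1,\dots,Y_k]\to A$, $Y_l\mapsto y_l$, and let $\mathfrak m$ be the homogeneous maximal ideal. By flatness, $\mathfrak J$ is generated by the $g_s(Y)$ together with lifts of the $n$ equations of $A/C^+A$ in $S$. These $k+n$ generators are minimal, because $\mathfrak J$ has height $k+n$. Now $g_s(Y)\equiv g_s(y)$ modulo $\mathfrak m\mathfrak J$, so the $g_s(y)$ are independent in $I/S^+I$.

In particular $\deg g_s\leq h$. If some generator had degree $>h/2$, all $g_s(Y)$ would lie in the ideal of the variables of degree $\leq h/2$, which has height $<k$.
\end{proof}

Complete the $g_s$ to a minimal system of generators of $I$, using basic invariants $f_1,\dots,f_{n-k}$. Then $S/(y,f)=A/C^+A$. Hence the $y_l$ and $f_j$ are algebraically independent, for any choice of lifts, and $S$ is free over $S'=\C[y,f]$. Its rank is $q=\dim A/\dim C$. Let $I_{<d}$ be the ideal generated by the elements of $I$ of degree $<d$; it is generated by elements of $S'$. Therefore
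\[
R=S/I_{<h-1}\qquad\text{and}\qquad\tilde A=S/I_{<h}
\]
are free of rank $q$ over the images $R'$ and $\tilde C$ of $S'$. We write $E$ for $1/q$ times the trace of any of the extensions $R'\subset R$, $\tilde C\subset\tilde A$, $C\subset A$. These maps are compatible. Each is a projection onto the subring, and is linear over it.

The ring $R'$ contains $p_{h-1}$, and an element of the form $p_h+a_1p_{h-1}$ with $a_1\in R_1=A_1$. We call $C$ \emph{equivariant} if $p_h\in R'$. This holds if $a_1\in C$, or if no $g_s$ has degree $h$.

\begin{prop}\label{P:galois}
In types $\tA$ and $\tB$, an equivariant $C$ is the ring of invariants of a reflection subgroup.
\end{prop}

\begin{proof}
The ring $R$ is a domain, and $R^W=\C[p_{h-1},p_h]\subset R'$. Since $R$ is free over $R'$, the ring $R'$ is the intersection of $R$ with the fraction field of $R'$. By Galois theory $R'=R^{W'}$ for a subgroup $W'$ of order $q$, and so $C=A^{W'}$. As a module over $S^{W'}$, the ring $S$ has rank $q$ and is generated by $\dim A/C^+A=q$ elements. Hence it is free, and $W'$ is generated by reflections by the Chevalley--Shephard--Todd theorem.
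\end{proof}

\subsection{Derivations}
For $j\geq0$ let $L_j=\sum_iu_i^{j+1}\partial/\partial u_i$. This is a derivation of $S$ of degree $j$; in types $\tB$ and $\tD$ it sends $x_i$ to $\frac12x_i^{2j+1}$. The operator $L_0$ multiplies by the degree, $[L_i,L_j]=(j-i)L_{i+j}$, and $L_jp_m=mp_{m+j}$. All $L_j$ preserve $I$, and thus act on $A$.

The $A$-module $I/I^2$ is free on the basic invariants. For $f\in I$ let $[f]_l\in A$ be the coefficient of $p_{h-l}$. We have $p_m\in I^2$ for $m>h$, and in type $\tD$ also $L_j\pf\in I^2$ for $j\geq1$. Hence
\begin{equation}\label{E:coeff}
[L_jf]_l=L_j[f]_l+(h-l-j)[f]_{l+j}\qquad(j\geq1,\ l+j<h).
\end{equation}
Choose a homogeneous basis $\{\varepsilon\}$ of $A$ over $C$ which contains $1$. The restriction of $L_j$ to $C$ expands as
\begin{equation}\label{E:expand}
L_j|_C=\sum_\varepsilon\varepsilon\,D_{j,\varepsilon},\qquad D_{j,\varepsilon}\in\Der(C).
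\end{equation}

Let $D:C\to A$ be a derivation of degree $j$, and let $g$ be one of the relations. Lift the $Dy_l$ to $S$, and put $Dg=\sum_l(\partial g/\partial y_l)\,Dy_l\in I$. We will use two remarks.
\begin{itemize}
\item Changing the lifts changes $[Dg]_l$ by an element of $C^+A$. If $j+l<h/2$ it does not change $[Dg]_l$ at all, by Lemma \ref{L:relations}.
\item If $D\in\Der(C)$, we take the lifts in $\C[y]$. Then $Dg\in\sum_s\C[y]g_s$.
\end{itemize}

By \eqref{E:expand}, the span of the $g_s$ in $I/S^+I$ is invariant under $L_1$. Let $\kappa$ be the number of consecutive integers $h,h-1,\dots$ which occur as degrees of relations. If $\kappa\leq2$, it follows that there are no other relations, except possibly one of degree $n/2$ in type $\tD$.

If $\kappa=0$, then $C$ is equivariant. So let $\kappa\geq1$. For $i<\min(\kappa,3)$ let $g^{(i)}$ be the relation of degree $h-i$, scaled so that $[g^{(i)}]_i=1$. Note that $a_1=[g^{(0)}]_1$.

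\begin{lem}\label{L:derivations}
\begin{enumerate}[(a)]
\item $L_1|_C=D_1+aL_0$, with $D_1\in\Der(C)$ and a real $a\in A_1$. If $a\in C$, then $C$ is equivariant.
\item If $\kappa\geq2$, then $L_2|_C=D_2+bD_1+\lambda_2L_0$, with $D_2\in\Der(C)$, $b\in A_1$ and $\lambda_2\in A_2$.
\item In types $\tB$ and $\tD$, let $\kappa\leq2$ and $1\leq j\leq4$. Then $L_j|_C=\lambda_jL_0+\beta_jD_1$ with $\lambda_j,\beta_j\in A$. If $\kappa=1$ we can take $\beta_j=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{L:domain}, the non-zero points of $\Spec\tilde A$ lie on no mirror. So $\Spec\tilde A$ is a reduced union of lines, and the Jacobian of $(g,f)$ does not vanish at these points. Hence its factor $\det(\partial g/\partial y)$ is not a zero divisor in $\tilde A$.

Let $D\in\Der(C)$ have degree $j<h/2$. In $\tilde A$ we have $\sum_l(\partial g_s/\partial y_l)Dy_l=[Dg_s]_0\,p_h$. Therefore $D$ is determined by the elements $[Dg_s]_0\in C$, and these vanish when $\deg g_s<h-j$. Since $[L_0g^{(0)}]_0=h$, each $D$ of degree $<1$ lies in $CL_0$. Now \eqref{E:expand} gives the formula in (a), with $a$ real because everything is defined over $\R$. Applying it to $g^{(0)}$ and using \eqref{E:coeff}, we get
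\begin{equation}\label{E:a1}
(h-1)a_1\equiv ha\mod C.
\end{equation}
This proves (a).

If $\kappa\geq2$, then $[D_1g^{(1)}]_0=h-1$ and $[L_0g^{(1)}]_0=0$. Hence each $D$ of degree $<2$ lies in $CL_0+CD_1$, which gives (b). In the situation of (c) the same argument works in all degrees $\leq4$.
\end{proof}

\begin{prop}\label{P:three}
If $\kappa\geq3$, then $C$ is equivariant.
\end{prop}

\begin{proof}
Let $j\in\{1,2\}$ and $i\leq2$. Modulo $\sum_s\C[y]^+g_s$, the element $D_jg^{(i)}$ vanishes if $i<j$, and is a constant multiple of $g^{(i-j)}$ if $i\geq j$. Comparison with $L_j$ shows that the constant is $h-i$.

Put $\alpha_i=[g^{(i)}]_{i+1}$. We compute coefficients of degree one in two ways, by \eqref{E:coeff} and by Lemma \ref{L:derivations}. The choice of lifts does not affect them in types $\tB$ and $\tD$, and in type $\tA$ it changes them by elements of $(C^+A)_1=C_1$. Modulo $C$ we obtain
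\begin{align*}
[L_1g^{(1)}]_1&:& (h-2)\alpha_1&\equiv(h-1)(\alpha_0+a),\\
[L_1g^{(2)}]_2&:& (h-3)\alpha_2&\equiv(h-2)(\alpha_1+a),\\
[L_2g^{(1)}]_0&:& (h-2)\alpha_1&\equiv(h-1)b,\\
[L_2g^{(2)}]_1&:& (h-3)\alpha_2&\equiv(h-2)(\alpha_0+b).
\end{align*}
By \eqref{E:a1} and the first three lines,
\[
(h-1)\alpha_0\equiv ha,\qquad(h-1)b\equiv(2h-1)a,\qquad(h-3)\alpha_2\equiv3(h-1)a.
\]
The last line becomes $3(h-1)^2a\equiv(h-2)(3h-1)a$, that is, $(h+1)a\equiv0$.
\end{proof}

It remains to treat $\kappa=1,2$ (Sections \ref{S:A} and \ref{S:BD}), and the equivariant subalgebras in type $\tD$ (Section \ref{S:D}).

\section{$G=SU(n)$}\label{S:A}

Here $k=\kappa\leq2$. After changing $D_1$ we may assume $Ea=0$. We suppose $a\neq0$, and show that $C$ is generated by a power of some $x_i$. The exponent then divides $n$, since there is a relation of degree $n$.

Let $O\subset\C^n$ be the set of all orderings of the $n$-th roots of unity. The ring of functions on $O$ is $\tilde A/(p_n-n)$. On it, $E$ is the average over the blocks of a partition, so \emph{$E$ commutes with complex conjugation of functions}. For $e<n$ we regard $A_e=\tilde A_e$ as a space of functions on $O$.

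For a set $J$ of indices put $x_J=\prod_{i\in J}x_i$. Let $\M_e\subset A_e$ be the span of the $x_J$ with $|J|=e$, and let $\M=\bigoplus_{e>0}\M_e$. Note that $\sum_{|J|=e}x_J=0$ in $A$, that $\M_n=0$, and that $\overline{x_J}=\pm x_{J^c}$ on $O$, with a sign depending only on $n$.

\begin{lem}\label{L:GS}
\begin{enumerate}[(a)]
\item For $0<e<n$ we have $\M_e=A_e\cap\overline{A_{n-e}}$.
\item Let $2\leq e\leq n-2$. If $\sum_{|J|=e}\sum_{i\in J}c_{i,J}\,x_ix_J\in\M_{e+1}$, then $c_{i,J}=\beta_J+\gamma_i$ for some constants $\beta_J$ and $\gamma_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For a permutation $w$, let $m_w$ be the product of the monomials $x_{w(1)}\cdots x_{w(i)}$ over all descents $i$ of $w$. The $m_w$ form a basis of $A$ \cite{GS84}, hence also of the functions on $O$. Those with the single descent $e$ form a basis of $\M_e$.

Up to sign, the $\overline{m_w}$ form the corresponding basis for the reversed order of the variables. If $w$ has $r$ descents, the degrees of $m_w$ and of this monomial add up to $rn$. This proves (a).

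The families $\beta_J+\gamma_i$ satisfy the condition in (b), because $x_Jp_1=0$ and $x_i\sum_Jx_J=0$. Among all families they have codimension $e\binom ne-\binom ne-n+1$. This is the number of permutations with descent set $\{1,e\}$. The corresponding $m_w$ have the form $x_ix_J$ and are independent modulo $\M_{e+1}$, so no other family satisfies the condition.
\end{proof}

By (a), $E$ preserves $\M$, and $C\cap\M$ is closed under conjugation. Since $p_1=0$, we have $L_1x_J=-\sum_{i\notin J}x_ix_J$, so $L_1$ also preserves $\M$. Therefore
\begin{equation}\label{E:av}
e\,av=(1-E)L_1v\in\M_{e+1}\qquad\text{for all }v\in C\cap\M_e.
\end{equation}

\subsection{Linear generators, and $n\leq5$.}
Suppose $0\neq v\in C_1$ is real. By \eqref{E:av} we have $a\bar v=0$ in $A$, so $a\bar v$ is constant on $O$. The constant is $E(a\bar v)=E(a)\bar v=0$. Hence $av$ vanishes on $O$, and so it is a multiple of $p_2$ on the hyperplane $p_1=0$. This is impossible, as $p_2$ is definite. Thus $C_1=0$, and by conjugation $C\cap\M_{n-1}=0$.

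The generators now have degrees between $2$ and $n/2$, and there is a relation of degree $n$. This excludes $n=3$ and $n=5$. If $n=4$, then $C$ is generated by a real quadratic form $y$ with $y^2=0$. Put $z_i=x_1+x_{i+1}$ for $i=1,2,3$. Then
\[
A=\C[z_1,z_2,z_3]\Big/\Big(\sum z_i^2,\ \sum z_i^4,\ z_1z_2z_3\Big).
\]
Write $y=\sum\alpha_iz_i^2+\sum_{i<j}\alpha_{ij}z_iz_j$. In $A$ we have $z_3^4=z_1^2z_2^2$ and $z_1^3z_2=-z_1z_2^3$, and similarly for permuted indices. So $y^2=0$ means that there is a constant $c$ with
\[
\alpha_{ij}(\alpha_i-\alpha_j)=0,\qquad\alpha_{ij}^2-(\alpha_i-\alpha_j)^2=c\qquad\text{for all }i<j.
\]
Three distinct real numbers cannot be mutually equidistant, so $c\geq0$. Then the $\alpha_i$ are equal and $\alpha_{ij}=\pm\sqrt c$. Hence $y$ is a multiple of $(z_1\pm z_2\pm z_3)^2$, that is, of some $x_i^2$.

\subsection{The case $n\geq6$.}
We first show that the generators $y_l$ lie in $\M$, and that so does $y_1^2$, where $y_1$ has minimal degree.

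Let $v\in C_e$ be one of these elements. If $e=n$, then all generators have degree $n/2$, so $k=1$ and $v=0$. Let $e<n$. The top degree of $C$ is $\sum\deg g_s-\sum\deg y_l$, which is less than $2n-e$. The function $\bar v$ is fixed by $E$, so it comes from $\tilde C_{mn-e}$ for large $m$. As $C_{mn-e}=0$ for $m\geq2$, we can divide by $p_n$ until we reach $\bar v\in C_{n-e}$. Now Lemma \ref{L:GS}(a) gives $v\in\M$.

Write $a=\sum\alpha_ix_i$, and call a set of indices \emph{mixed} if $\alpha$ is not constant on it. Let $v=\sum v_Jx_J\in C\cap\M_e$, with $2\leq e\leq n-2$. By \eqref{E:av} and Lemma \ref{L:GS}(b), we have $(\alpha_i-\alpha_j)v_J=\gamma_i-\gamma_j$ for $i,j\in J$. Applying this to $v$ and to $\bar v$ gives:
\begin{enumerate}[(i)]
\item $v_J$ is constant on the sets containing a given mixed pair;
\item $v_J$ is constant on the sets disjoint from a given mixed pair.
\end{enumerate}
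The graph of mixed pairs is connected. So if $e\geq3$, then (i) shows that $v_J$ is constant on all mixed sets, and we may take this constant to be $0$.

Suppose first that every level set of $\alpha$ has at most $n-2$ elements, and let $e\geq n/2$. If $v_J\neq0$, then $J$ lies in a level set $\Omega$. We claim that $J=\Omega$. Otherwise choose $i\in\Omega\setminus J$ and distinct $j,j'\notin\Omega$. Replacing an element of $J$ by $j'$ gives a mixed set disjoint from $\{i,j\}$, which contradicts (ii).

By conjugation, it follows that $C\cap\M$ lies in the span of $x_\Omega$ and $x_{\Omega^c}$, for one set $\Omega$ with $n/2\leq|\Omega|\leq n-2$. In the cohomology of the Grassmannian these two classes are, up to sign, the Schubert classes of a full column and of a full row. Their product is zero, and their squares are the classes of two full columns and of two full rows. For $n\geq6$ these four Schubert classes are distinct. So $y_1$ and $y_1^2$ cannot both lie in the span of $x_\Omega$ and $x_{\Omega^c}$, a contradiction.

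Therefore $a=\gamma x_1$, after renumbering. For $3\leq e\leq n-3$ the coefficient $v_J$ then depends only on whether $1\in J$. So $v$ is a multiple of $\sum_{J\not\ni1}x_J=(-x_1)^e$.

For $e=2$, condition (ii) gives $v=x_1\ell$ with $\ell=\sum_{j\geq2}\beta_jx_j$. The element $D_1v=L_1v-2av$ lies in $C\cap\M_3\subset\C x_1^3$. Dividing by $x_1$ in the domain $S_{(3)}$, we get $\sum\beta_jx_j^2\in(x_1,p_1,p_2)$. This forces the $\beta_j$ to be equal, so $v\in\C x_1^2$.

Thus every generator is a multiple of a power of $x_1$. Since lifts of the generators are algebraically independent, $k=1$. This proves Theorem \ref{MT:algebra} for $SU(n)$.

\section{Equivariant subalgebras for $G=SO(2n)$}\label{S:D}

In type $\tD$ the ring $R$ is reduced but is not a domain. By Lemma \ref{L:domain}, its spectrum has $n$ irreducible components $Z_i$, one in each hyperplane $X_i=\{x_i=0\}$. The subgroup of Proposition \ref{P:galois} has to be replaced by a groupoid.

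\begin{prop}\label{P:D}
In type $\tD$, an equivariant $C$ is the ring of invariants of a reflection subgroup, or is as in case (3) of Theorem \ref{MT:foliations}.
\end{prop}

For a set $J$ of indices, let $W_J$ be the group of signed permutations of $J$ with an even number of signs. Let $\bar S_J$ be the coordinate ring of the union of the coordinate hyperplanes $X_i\subset\C^J$. Consider subsets $\Sigma_i\subset W_J$, for $i\in J$, such that:
\begin{itemize}
\item[(S1)] $1\in\Sigma_i$, and $\Sigma_jw=\Sigma_i$ whenever $w\in\Sigma_i$ and $wX_i=X_j$.
\item[(S2)] For $i\neq j$, each coset $wW_{\{i,j\}}$ meets $\Sigma_i$ and $\Sigma_j$ in equally many elements.
\end{itemize}
By (S2), the functions $|\Sigma_i|^{-1}\sum_{w\in\Sigma_i}f\circ w$ on the $X_i$ glue to an element $Ef\in\bar S_J$. By (S1), $E$ is a projection onto the subring
\[
\bar S_J'=\{f\mid f\circ w=f\text{ on }X_i\text{ for all }i\in J,\ w\in\Sigma_i\},
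\]
and is linear over it. This subring determines the $\Sigma_i$: for generic $x\in X_i$, its common level set through $x$ is $\Sigma_ix$. We call $(\Sigma_i)$ a \emph{system} on $J$ if in addition
\begin{itemize}
\item[(S3)] $\bar S_J$ is free over $\bar S_J'$.
\end{itemize}
In that case $C_J=\bar S'_J/(p_1,p_2,\dots)$ is an admissible subalgebra of the coinvariant algebra of $W_J$. We denote the reflection in the hyperplane $x_l=\pm x_m$ by $s^\pm_{lm}$.

\begin{proof}[Proof of Proposition \ref{P:D}]
\emph{Step 1: $C$ comes from a system on $\{1,\dots,n\}$.} Let $\Sigma_i$ be the set of $w\in W$ such that $f\circ w=f$ on $Z_i$ for all $f\in R'$. Then (S1) holds. A generic $x\in Z_i$ lies on no mirror, and $R'\supset R^W$. So the fibre of $\Spec R\to\Spec R'$ through $x$ is reduced, and equals $\Sigma_ix$. Hence $|\Sigma_i|=q$, and on $Z_i$ the trace of $f\in R$ is $\sum_{w\in\Sigma_i}f\circ w$. By Lemma \ref{L:domain}, a non-zero point of $Z_i\cap Z_j$ has stabilizer $W_{\{i,j\}}$. Comparing the two formulas for the trace at this point gives (S2).

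The projection $E$ of $\bar S$ induces the earlier one on $A$, so $\bar S'/(p_1,\dots,p_h)=C$. Both $\bar S$ and $\bar S'$ are free over $\C[p_1,\dots,p_h]$. A basis of $A$ over $C$ lifts to generators of $\bar S$ over $\bar S'$, and these form a basis by comparison of Hilbert series. This is (S3).

\smallskip
\emph{Step 2: if $(\Sigma_i)$ is a system on $J$ and $K\subset J$ has at least three elements, then $(\Sigma_i\cap W_K)_{i\in K}$ is a system on $K$.} Only (S3) needs proof. Choose a point $x$ whose coordinates vanish on $K$ and are generic elsewhere. Its stabilizer is $W_K$.

For a point $x'$ in the fibre through $x$, the set $\Sigma_jx'$ is the same for all $X_j\ni x'$, by (S2), and it contains $x$. So an $E$-invariant formal germ along this fibre is determined by its germ at $x$. Applying $E$ to germs supported at $x$, we see that the germs at $x$ so obtained are exactly those invariant under the sets $\Sigma_i\cap W_K$. Thus the completion of $\bar S'_J\subset\bar S_J$ at $x$ is the completion of $\bar S'_K\subset\bar S_K$ at the origin, with $|J\setminus K|$ power series variables adjoined. Hence $\bar S_K$ is flat over $\bar S'_K$, and therefore free.

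\smallskip
\emph{Step 3: systems on $J=\{1,2,3\}$.} Here $W_J$ is the Weyl group of $SU(4)$. By Section \ref{S:A}, the algebra $C_J$ is the ring of invariants of a reflection subgroup $W'$, or is generated, after changing signs, by $\sigma=x_1x_2+x_1x_3+x_2x_3$. It is generated by linear and quadratic forms, so $\bar S'_J$ is generated by their preimages and $p_2$. Hence $\bar S'_J=\bar S_J^{W'}$ or $\bar S'_J=\C[p_1,\sigma]$.

In the first case all $\Sigma_i$ are equal to $W'$. In the second case we call the triple \emph{special}. Then the reflections in $\Sigma_1$ are $s^+_{12}$, $s^+_{13}$, $s^+_{23}$, $s^-_{23}$, and similarly for $\Sigma_2$ and $\Sigma_3$.

\smallskip
\emph{Step 4: counting reflections.} For any system with $|J|\geq3$, the extension $\bar S'_J\subset\bar S_J$ is flat, and its closed fibre is a complete intersection. So the zeroth Fitting ideal of its relative differentials is generated by one Jacobian determinant $\mathfrak d$. The degree $\nu$ of $\mathfrak d$ in the $x_i$ is the top degree of the closed fibre, measured in the $x_i$.

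We claim that $\mathfrak d|_{X_i}$ is, up to a non-zero constant, the product of the roots of the reflections in $\Sigma_i$. For a non-special triple this is the usual formula for the Jacobian of the invariants of $W'$. For a special triple, $\mathfrak d$ is the Jacobian of $(p_1,\sigma,x_1x_2x_3)$. This is a multiple of $(x_1+x_2+x_3)\prod_{l<m}(x_l-x_m)$, and the claim holds again. In general $\mathfrak d$ vanishes only on mirrors, since $\bar S'_J$ contains the invariants of $W_J$. By Step 2, its order along each mirror in $X_i$ can be computed in a triple containing $i$. This proves the claim, and so \emph{each $\Sigma_i$ contains exactly $\nu$ reflections}.

By (S1), $s^\pm_{lm}\in\Sigma_l$ if and only if $s^\pm_{lm}\in\Sigma_m$. Step 3 now gives
\[
\nu=\sum_{l<m}\big|\{s^+_{lm},s^-_{lm}\}\cap\Sigma_l\big|+\#\{\text{special triples containing }i\}.
\]
So the last term is independent of $i$. For $|J|=4$ this means that all four triples are special, or none is. By Step 2, the same alternative holds for the triples in $\{1,\dots,n\}$.

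\smallskip
\emph{Step 5: conclusion.} Suppose that no triple is special. Then all $\Sigma_i$ contain the same $\nu$ reflections, and by (S1) they contain the group $W'$ generated by them. Thus $C\subset A^{W'}$. These two algebras have the same top degree, and $A^{W'}$ is a free $C$-module, being a direct summand of $A$. Hence $C=A^{W'}$.

Suppose that all triples are special. Each pair $\{l,m\}$ determines a sign, by the condition $s^\pm_{lm}\in\Sigma_l$, and the product of the signs in each triple is $+$. After changing the signs of some coordinates, all these signs are $+$. Then $\Sigma_i$ contains all permutations and the group $W_{\{i\}^c}$. By (S1) it contains every $w\in W$ which sends the $i$-th basis vector to a basis vector. This is half of $W$. Since $q$ divides $|W|$ and $s^-_{il}\notin\Sigma_i$, there are no other elements. So $\dim C=2$, and $C$ contains the non-zero class $\sum_i\prod_{j\neq i}x_j$.
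\end{proof}

\section{$G$ orthogonal or symplectic}\label{S:BD}

It remains to treat $\kappa=1,2$ in types $\tB$ and $\tD$, where $h\geq99$. In type $\tB$ put $R^*=R$ and $A^*=A$. In type $\tD$ fix an index $i$, and put $R^*=R/(x_i)$ and $A^*=A/(x_i)$. In both cases $R^*$ and $A^*$ are the rings of type $\tB$ in $h$ variables. In particular $R^*$ is a normal domain.

\subsection{Case 1: $\kappa=1$.}
Write $g=g^{(0)}$ and $a_l=[g]_l$. By Lemma \ref{L:derivations}(c), we have $[L_jg]_l=h\lambda_ja_l$ for $j+l\leq4$. By \eqref{E:coeff}, the case $l=0$ says that $(h-j)a_j=h\lambda_j$. The other cases then become
\begin{equation}\label{E:witt}
L_j\lambda_l=h\lambda_j\lambda_l-(h-l)\lambda_{j+l}\qquad(j,l\geq1,\ j+l\leq4).
\end{equation}
Eliminate $\lambda_2$ and $\lambda_3$ from the cases $(j,l)=(1,1),(1,2),(2,1)$. We find that the quadratic form $\lambda=\lambda_1$ satisfies
\begin{equation}\label{E:cubic}
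L_1^2\lambda+(h-2)L_2\lambda\equiv\frac h{h-1}\,\lambda\big((2h-1)L_1\lambda-h\lambda^2\big)\mod(p_1,p_2,p_3).
\end{equation}

\begin{lem}
Modulo $p_1$, and after renumbering, $\lambda=\alpha u_1$ with $\alpha\in\{0,1,\frac{h-1}h\}$.
\end{lem}

\begin{proof}
Write $\lambda=\sum\alpha_iu_i+\sum_{i<j}\alpha_{ij}x_ix_j$. Equation \eqref{E:cubic}, with the same $h$, remains true if some variables are set to zero. We make three observations.

(a) \emph{If $\lambda$ is diagonal and there are at least $10$ variables, then all but at most two $\alpha_i$ are equal.} Take three disjoint transpositions $\tau=(i\,j)$, and apply the product of the operators $1-\tau$ to \eqref{E:cubic}. Only $\lambda^3$ contributes, and we get $\prod(\alpha_i-\alpha_j)(u_i-u_j)=0$ in the domain $S_{(3)}$. So there are no three disjoint pairs with $\alpha_i\neq\alpha_j$, which gives the claim.

(b) \emph{If $\lambda=\alpha u_1+\beta x_1x_2+\alpha'u_2$ and there are at least $5$ variables, then $\alpha,\alpha'\in\{0,1,\frac{h-1}h\}$ and $\beta=\alpha\alpha'=0$.} By Lemma \ref{L:domain}, equation \eqref{E:cubic} is an identity in $\C[x_1,x_2]$. The coefficient of $x_1^6$ gives $\alpha(\alpha-1)(h\alpha-h+1)=0$, and likewise for $\alpha'$. The coefficient of $x_1^5x_2$ gives
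\[
\beta\Big(\frac{2h-1}4-\frac{3h(2h-1)}{2(h-1)}\,\alpha+\frac{3h^2}{h-1}\,\alpha^2\Big)=0.
\]
The bracket is at least $\frac{2h-7}4$ for each of the three values of $\alpha$, so $\beta=0$. The coefficient of $u_1^2u_2$ then gives $\alpha\alpha'(2h-1-3h\alpha)=0$, so $\alpha\alpha'=0$.

(c) \emph{In the graph with edges $\{i,j\}$, $\alpha_{ij}\neq0$, each vertex has at most $8$ neighbours.} The left side of \eqref{E:cubic} has the form $\lambda Q_0+p_1Q_1+p_2Q_2+cp_3$. Apply $\partial/\partial x_i$ and set $x_i=0$. This writes $\frac{2h-1}4\sum_j\alpha_{ij}x_j^5$ as a sum of four products of forms of positive degree. So its critical set has codimension at most $8$. This codimension is the number of non-zero $\alpha_{ij}$.

Now fix $i\neq j$. By (c), at least $82$ other indices are adjacent to neither of them. Among these we find $10$ which are pairwise non-adjacent. By (a), after subtracting a multiple of $p_1$, the form $\lambda$ vanishes on the span of $8$ of the corresponding axes. Keep only these $8$ variables and $x_i,x_j$. Then (b) gives $\alpha_{ij}=0$. So $\lambda$ is diagonal, and (a) and (b) finish the proof.
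\end{proof}

If $\alpha=0$, then $C$ is equivariant. In general $g=p_h+\frac{h\alpha}{h-1}u_1p_{h-1}$ in $R$. In $R^*$ Newton's identities give
\begin{equation}\label{E:trinomial}
\prod_l(t-u_l)=t^h-\frac{p_{h-1}}{h-1}\,t-\frac{p_h}h,
\end{equation}
where $l$ runs over the $h$ variables of $R^*$.

Either $k=1$, or $k=2$ and the second relation already holds in $R$. So the image of $\C[y]$ in $R^*$ is a graded domain of dimension one. Hence each generator $y$ satisfies
\begin{equation}\label{E:root}
y^{2h}=\mathrm{const}\cdot g^{2e}\quad\text{in }R^*,\qquad\text{where }e=\deg y\leq h/2.
\end{equation}
At least one generator is non-zero in $R^*$, because $g$ is.

Suppose $\alpha=\frac{h-1}h$, and take $i=n$ in type $\tD$. By \eqref{E:trinomial}, we have $g=u_1\prod_{l\neq1}(u_1-u_l)$ in $R^*$. Consider a non-zero point of $\Spec R^*$ with $x_1=x_2$. By Lemma \ref{L:domain} the point is smooth, and $x_1-x_2$ is the only linear factor of $g$ vanishing there. It vanishes to first order, since $\partial/\partial x_1-\partial/\partial x_2$ is tangent to $\Spec R^*$. By \eqref{E:root} some generator vanishes to order $e/h\notin\Z$, which is absurd.

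Suppose $\alpha=1$. In type $\tB$, equation \eqref{E:trinomial} gives $g=hx_1^{2h}$. By \eqref{E:root}, $C$ is generated by $x_1^d$ for some $d$, and $d\mid2n$. This is case (2).

In type $\tD$ we get $g=hx_1^{2h}$ on $Z_i$ for $i\neq1$, and $g=(-1)^nh\,(x_2\cdots x_n)^2$ on $Z_1$. So $y=\eta x_1^{2e}$ on $Z_i$ for $i\neq1$. Restriction to $Z_i\cap Z_j$ shows that $\eta$ is independent of $i$. On $Z_1$ the function $x_2$ has simple zeros, by Lemma \ref{L:domain}. Hence $y=0$ on $Z_1$ unless $e=h/2$, and
\[
y=\eta\,x_1^{2e}+\eta'\,x_2\cdots x_n,\qquad\eta'=0\text{ unless }e=h/2.
\]
For some generator $\eta'\neq0$.

If $k=1$, then $g$ is a multiple of $y^2$, so $\eta'^2=(-1)^n\eta^2$. Since $C$ is real, $n$ is even, and we are in case (4). If $k=2$, there is a relation of degree $n/2$. As $x_1^n\neq0$ in $A$, the other generator must be $x_1$. Then $C$ is generated by $x_1$ and $x_2\cdots x_n$, and is the ring of invariants of $W_{\{2,\dots,n\}}$.

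\subsection{Case 2: $\kappa=2$.}
We will prove that $C$ is equivariant. Assume that $a\notin C$. In Lemma \ref{L:derivations}(c) take $\lambda_1=a$ and $\beta_1=1$, and put $b=\beta_2$.

\begin{lem}\label{L:quartic}
The element $a$ is a root of a monic quartic over $C$. The algebra $\hat C=C[a]$ contains the $\lambda_j$ and $\beta_j$, and is invariant under all $L_j$. Moreover $(h-1)b\equiv(2h-1)a$ modulo $C$.
\end{lem}

\begin{proof}
Put $a_l=[g^{(0)}]_l$ and $b_l=[g^{(1)}]_{l+1}$, so that $a_0=b_0=1$ and $b_{-1}=0$. The relation of degree $n/2$, if present, does not contribute to the coefficients below. Ignoring it, we have
\[
D_1g^{(0)}=c_1g^{(0)}+c_2g^{(1)},\qquad D_1g^{(1)}=(h-1)g^{(0)}+c_1'g^{(1)},
\]
with $c_1,c_1',c_2\in C^+$. For $j\geq1$, $l\geq0$ and $j+l\leq4$, formula \eqref{E:coeff} gives
\begin{align}
(h-j)b_{j-1}&=(h-1)\beta_j,\label{E:b0}\\
L_ja_l+(h-l-j)a_{l+j}&=h\lambda_ja_l+\beta_j(c_1a_l+c_2b_{l-1}),\label{E:al}\\
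L_jb_l+(h-l-j-1)b_{l+j}&=(h-1)(\lambda_jb_l+\beta_ja_{l+1})+\beta_jc_1'b_l.\label{E:bl}
\end{align}
The equations of degree one give $(h-1)b=(h-2)b_1\equiv(2h-1)a$ modulo $C$.

For the moment, let $\hat C$ be the algebra generated by $C$ and the $a_l,b_l$ with $l\leq4$. The equations show that it contains the $\beta_j$ and the $\lambda_j$. They also show that the $L_j$ preserve $\hat C$ and $C^+\hat C$, as long as all degrees are at most $4$. We now compute modulo $C^+\hat C$.

Equation \eqref{E:al} gives $(h-j)a_j\equiv h\lambda_j$, and the equations \eqref{E:witt} as congruences. In particular $(h-1)\lambda_2\equiv ha^2-L_1a$. Subtracting the cases $(j,l)=(1,1)$ and $(2,0)$ of \eqref{E:bl}, we get
\[
L_1b_1\equiv(h-1)(a_2-\lambda_2+ab_1-ba_1).
\]
After substitution this becomes
\[
L_1a\equiv\mu a^2,\qquad\mu=\frac{2h^2-1}{(2h+1)(h-1)},\qquad1<\mu<\frac h{h-1}.
\]
By \eqref{E:witt} with $j=1$, we have $\lambda_l\equiv\gamma_la^l$, where $\gamma_1=1$ and $\gamma_{l+1}=\frac{h-l\mu}{h-l}\gamma_l$. The case $(2,1)$ gives $L_2a\equiv(h\gamma_2-(h-1)\gamma_3)a^3$. The case $(2,2)$ then gives $\Theta a^4\equiv0$, where
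\[
\Theta=h\gamma_2^2-2(h-1)\gamma_2\gamma_3+(h-2)\gamma_4=\frac{2h\gamma_2\,(\mu-1)\big(\mu-\frac h{h-1}\big)}{(h-2)(h-3)}\neq0.
\]
By \eqref{E:b0}, and \eqref{E:bl} with $l=0$, each $b_j$ is also congruent to a multiple of $a^j$. So $\hat C/C^+\hat C$ is spanned by $1,a,a^2,a^3$. By Nakayama's lemma $\hat C=C+Ca+Ca^2+Ca^3$. This algebra is invariant under $L_0$, $L_1$ and $L_2$, hence under all $L_j$.
\end{proof}

For $j=2,3,4$ the derivation $V_j=L_j-\beta_jL_1+(a\beta_j-\lambda_j)L_0$ kills $C$. It also kills $a$. Indeed, among the non-zero homogeneous polynomials $P\in C[t]$ of total degree $\leq4$ with $P(a)=0$, choose one of least degree in $t$. Then $P'(a)\neq0$, and $P'(a)V_ja=0$ in the domain $S_{(10)}$. Thus the $V_j$ kill $\hat C$. We write $V_2=L_2-bL_1+cL_0$, with $c\in\hat C$.

\begin{lem}\label{L:local}
After renumbering, one of the following holds:
\begin{enumerate}[(i)]
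\item $b=u_1$, and the elements of $\hat C$ of degree $\leq5$ are polynomials in $x_1$.
\item $b=u_1+u_2$, $c=u_1u_2$, and the elements of $\hat C$ of degree $\leq5$ are polynomials in $x_1,x_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the fraction field of the image of $R'$ in $R^*$. By \eqref{E:a1}, the field $K(a)$ contains $p_{h-1}$ and $p_h$. So it is the fixed field of a subgroup $\Gamma$ of the group of all signed permutations of $h$ letters. The ring $R^*$ has the same rank over $\C[p_{h-1},p_h]$ as over $\C[p_{h-1},g^{(0)}]$. Hence the index of $\Gamma$ is
\[
[K(a):\C(p_{h-1},g^{(0)})]\leq4\dim C<16h^3<\binom h5.
\]
Here we used $\dim C=\prod\deg g_s/\prod\deg y_l\leq4h(h-1)(h+1)$.

For $h\geq99$, a subgroup of index $<\binom h5$ in the symmetric group contains the alternating group on some $m=h-4$ letters \cite[Theorem 5.2B]{DM96}. Apply this to the image of $\Gamma$, and let $\Delta$ be the set of the other four letters. The sign changes in $\Gamma$ supported off $\Delta$ form a subspace of $\mathbb F_2^m$ with more than two elements. It is invariant under the alternating group, so it contains all even sign changes. Taking commutators, we see that $\Gamma$ contains the subgroup of $W_{\Delta^c}$ of determinant one.

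The anti-invariants of $W_{\Delta^c}$ have degree $>h/2$. Therefore the images of $a$ and of the $y_l$ in $R^*$ come from the polynomial ring
\[
\mathcal S=\C[x_l\ (l\in\Delta),\ \xi],\qquad\xi=\prod_{l\notin\Delta}x_l.
\]
The map $\mathcal S\to A^*$ is injective in degrees $<m$, because its image, the ring of invariants of $W_{\Delta^c}$, has relations of degrees $m,\dots,h$. Put $x_0=\xi\prod_{l\in\Delta}x_l$, and use $x_0$ and the $x_l$ as birational coordinates. The $L_j$ lift to $\mathcal S$. For $\phi=\sum\phi_jt^j$, the lift of $\sum\phi_jL_j$ is
\begin{equation}\label{E:field}
\frac12\sum_{l\in\Delta}\phi(u_l)\,x_l\frac\partial{\partial x_l}+\frac h2\,\phi(0)\,x_0\frac\partial{\partial x_0}.
\end{equation}

Let $\mathcal C\subset\mathcal S$ be generated by $a$ and the $y_l$. Since $h/2+4<m$, it is invariant under $L_0,L_1,L_2$, hence under all $L_j$, and it is killed by $V_2,V_3,V_4$. These three vector fields are independent by \eqref{E:field}. So $\mathcal C$ has transcendence degree at most two. Equality holds, because its image in $R^*$ contains $p_{h-1}$ and $p_h$.

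At a generic point $x$, let $\mathcal D$ be the common kernel of the differentials of the elements of $\mathcal C$. Choose $\phi\in\C[t]$ vanishing at $0$ and at the numbers $u_l(x)$, with arbitrary derivatives at the latter. The field \eqref{E:field} then vanishes at $x$, and its linear part preserves $\mathcal D$. So $\mathcal D$ is invariant under all diagonal matrices, and is a coordinate subspace. Thus $\mathcal C$ depends on only two of the five coordinates. Since $V_2\in\mathcal D$, the roots of $t^2-bt+c$ are the corresponding two of the five elements $0$ and $u_l$, $l\in\Delta$. As $\deg\xi>5$, this proves the lemma in $A^*$, and hence in type $\tB$.

In type $\tD$ this applies to every $i$. So the restriction of $b$ to each $X_i$ is, modulo $p_1$, a sum of one or two distinct $u_l$. This forces $b=u_1+u_2$, after renumbering. For $i\geq3$, each $v\in\hat C$ of degree $\leq5$ is congruent modulo $x_i$ to a polynomial $v'$ in $x_1,x_2$. Reduction modulo $(x_i,x_j)$ shows that $v'$ is independent of $i$. So $v-v'$ is divisible by the distinct primes $x_3,\dots,x_n$ of $S_{(10)}$, and it vanishes for degree reasons. Thus (ii) holds.
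\end{proof}

By Lemma \ref{L:quartic}, the derivation
\[
D=L_1-\frac{h-1}{2h-1}\,bL_0
\]
preserves $C$. It suffices to find a non-zero $v\in C$ of degree $\leq8$ such that $Dv$ is a non-zero multiple of $bv$. For then $(b-Eb)v=0$ in the domain $S_{(10)}$. Hence $b\in C$, and so $a\in C$, contrary to our assumption.

In case (i), the quartic equation of $a$ shows that $C$ contains some $v=x_1^d$ with $0<d\leq8$. We have $Dv=\frac{dh}{2(2h-1)}\,bv$, as required.

In case (ii) we work in $\C[x_1,x_2]$. The element $a$, and with it $b$ and $c$, is integral over the subring generated by the $y_l$ of degree $\leq4$. So there are at least two such generators. Since lifts of the generators are algebraically independent, at most two have degree $\leq5$. Call them $y_1,y_2$. Then $D$ preserves $\C[y_1,y_2]$. Let $\Nm$ be the norm of the extension $\C(y_1,y_2)\subset\C(y_1,y_2,a)$, and let $r\leq4$ be its degree. Put $\delta=b^2-4c=(u_1-u_2)^2$. Then
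\[
Dc=\frac1{2h-1}\,bc,\qquad D\delta=\frac{2h}{2h-1}\,b\delta.
\]
So $D$ kills $\Phi=c^{2h}/\delta$, and hence also $\Nm\Phi$. The function $\Nm(\Phi)/\Phi^r$ is killed by the independent vector fields $D$ and $L_0$, so it is constant. This means that
\[
\Big(\frac{\Nm c}{c^r}\Big)^{2h}=\mathrm{const}\cdot\frac{\Nm\delta}{\delta^r}.
\]
The right side is a rational function of $x_1/x_2$ of degree at most $4r<2h$. Therefore $\Nm(c)/c^r$ is constant. Since $\Nm c\in\C[y_1,y_2]$, the element $v=c^r$ lies in $C$, and $Dv=\frac r{2h-1}\,bv$.

So $C$ is equivariant when $\kappa=2$. Together with Case 1 and Propositions \ref{P:galois}, \ref{P:three} and \ref{P:D}, this proves Theorem \ref{MT:algebra} in types $\tB$ and $\tD$. \qed

\end{document}
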